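\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\Sp}{\mathbb S}
\newcommand{\ii}{\mathrm{i}}
\numberwithin{equation}{section}

\begin{document}

\title[Biharmonic Legendre submanifolds]{Existence and classification of
biharmonic Legendre submanifolds in Sasakian space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq2$ we find the optimal lower bound for the
$\varphi$-sectional curvature of a Sasakian space form $N^{2n+1}(c)$ that
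contains a compact proper-biharmonic Legendre submanifold. We also find the
optimal upper bound for the mean curvature, and the extremal submanifolds. In
every dimension, the proper-biharmonic Legendre submanifolds with constant
$|H|$ and with $\varphi H$ principal are shown to be explicit Calabi products
of two minimal Legendre submanifolds. For $n=3$ the second hypothesis follows
from the first. This classifies all proper-biharmonic Legendre submanifolds
of constant mean curvature in $7$-dimensional Sasakian space forms, and in
particular in $\Sp^7$.
\end{abstract}

\maketitle

\section{Introduction}

A map $\phi$ between Riemannian manifolds is \textit{biharmonic} if it is
stationary for $\int|\tau(\phi)|^2$, where $\tau(\phi)=\trace\nabla d\phi$.
By the first variation formula of G.~Y.~Jiang (\cite{Jiang}), this means that
$$
\tau_2(\phi)=\trace\nabla^2\tau(\phi)-\trace R^N(d\phi,\tau(\phi))d\phi=0 .
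$$
Minimal submanifolds solve this equation trivially. The other submanifolds
that solve it are called \textit{proper-biharmonic}.

In real space forms the subject has advanced quickly for hypersurfaces and for
special normal bundles (\cite{FHY1}, \cite{FHY2}, \cite{AMOS}). In Sasakian
space forms the basic objects are the \textit{Legendre submanifolds}, that is,
the integral submanifolds $M^n\subset N^{2n+1}(c)$ of maximal dimension.
J.~Inoguchi settled the case $n=1$ in \cite{Ino}. D.~Fetcu and C.~Oniciuc
treated Legendre curves in ambient spaces of any dimension, with explicit
equations, in \cite{FO1}. The case $n=2$ is due to T.~Sasahara (\cite{Sa1}).

For $n\geq3$, the classifications known to us prescribe the second fundamental
form or the metric. They cover the $\mathcal C$-parallel submanifolds for $n=3$
(\cite{FO2}, \cite{Sa3}), as well as the $H$-umbilical ones and, for $n=3$,
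those of constant curvature (\cite{Sa2}). The recent results on Lagrangian
submanifolds in \cite{Sa4} and \cite{FLO} have hypotheses of the same kind.

The first aim of this paper is to decide, in every dimension and with no
assumption on the second fundamental form, for which $c$ such submanifolds can
exist. We show that a compact proper-biharmonic Legendre submanifold forces
\begin{equation}\label{cn}
c\geq c_n:=\frac{4-3(\sqrt n-1)^2}{4+(\sqrt n-1)^2},
\end{equation}
that this bound is optimal, and that its mean curvature obeys a sharp bound
with a rigidity statement (Theorem \ref{range}). The second aim is
classification. Theorem \ref{class} holds for all $n$ and includes the
$\mathcal C$-parallel and constant curvature cases. Theorem \ref{seven} treats
$n=3$ assuming only that $|H|$ is constant. In the round $\Sp^7$ the answer is
$$
(s,p)\longmapsto\tfrac1{\sqrt2}\big(e^{\ii s},e^{-\ii s}\psi(p)\big),
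$$
where $\psi$ is an arbitrary minimal Legendre surface in $\Sp^5$.

We do not reach an unconditional classification. We have not been able to
remove the constancy of $|H|$ when $n=3$; it is the Legendre case of the
conjecture stated for spheres in \cite{BMO}. Nor can we remove the hypothesis
on $\varphi H$ when $n\geq4$.

\noindent\textbf{Conventions.} Everything is smooth, submanifolds are
connected and immersed, and compact manifolds have no boundary. We take
$n\geq2$, and $\{e_i\}$ denotes a local orthonormal tangent frame.

\section{Preliminaries}

\subsection{Sasakian space forms}
We follow \cite{Blair}. Let $(N^{2n+1}(c),\varphi,\xi,\eta,g)$ be a Sasakian
space form, with Levi-Civita connection $\bar\nabla$, and put
$$
k=\frac{c+3}4,\qquad b=c-1=4(k-1).
$$
Then $(\bar\nabla_U\varphi)V=g(U,V)\xi-\eta(V)U$ and
$\bar\nabla_U\xi=-\varphi U$. For $U,V,W\in\ker\eta$,
\begin{equation}\label{curv}
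\begin{aligned}
R^N(U,V)W={}&k\{g(W,V)U-g(W,U)V\}\\
&+(k-1)\{g(W,\varphi V)\varphi U-g(W,\varphi U)\varphi V
+2g(U,\varphi V)\varphi W\}.
\end{aligned}
\end{equation}

Let $g_0,\eta_0$ be the standard metric and contact form of
$\Sp^{2n+1}\subset\mathbb C^{n+1}$, with $\varphi$ equal to multiplication by
$\ii$ on $\ker\eta_0$. If $c>-3$, then $N(c)$ is locally isomorphic to Tanno's
model $\Sp^{2n+1}(c)$. This is the sphere with
$$
\eta=k^{-1}\eta_0,\qquad g=k^{-1}g_0+k^{-1}(k^{-1}-1)\eta_0\otimes\eta_0
$$
and the same $\varphi$ (\cite{Tanno}). The connections of $g$ and $g_0$ agree
on pairs of vector fields in $\ker\eta_0$. We identify submanifolds of the
model that differ by a unitary map.

\subsection{Legendre submanifolds}
The normal bundle of a Legendre submanifold $M^n$ is
$\varphi TM\oplus\mathbb R\xi$. Its second fundamental form can be written as
$\varphi C_YZ$, and for tangent fields $Y,Z$ we have
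\begin{equation}\label{GW}
\bar\nabla_YZ=\nabla_YZ+\varphi C_YZ,\qquad
\bar\nabla_Y\varphi Z=g(Y,Z)\xi+\varphi\nabla_YZ-C_YZ .
\end{equation}
The tensor $C(Y,Z,W)=g(C_YZ,W)$ is totally symmetric. The Codazzi equation
says that $\nabla C$ is totally symmetric too. The Gauss equation is
\begin{equation}\label{gauss}
R(Y,Z)W=k\{g(Z,W)Y-g(Y,W)Z\}+[C_Y,C_Z]W .
\end{equation}
Let $H$ be the mean curvature vector field, and set
$$
X=\sum_iC_{e_i}e_i=-n\varphi H,\qquad h=|X|=n|H|,\qquad S=\nabla X,\qquad
Q=\sum_iC_{e_i}^2 .
$$
Since $g(X,Y)=\trace C_Y$, the operator $S$ is symmetric. By \eqref{gauss},
\begin{equation}\label{ric}
\Ric=(n-1)kI+C_X-Q .
\end{equation}
Where $h>0$ we also write
$$
e=X/h,\qquad T=C_e,\qquad a=g(Te,e),
$$
so that $\trace T=h$. We call $\varphi H$ \textit{principal} if $Te=ae$, that
is, if $\varphi H$ is an eigenvector of the shape operator $A_H$.

A submanifold of $\Sp^{2n+1}(c)$ is Legendre for $g$ exactly when it is
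Legendre for $g_0$, and the vectors $C_YZ$ are the same for both metrics.
Marking by $0$ the quantities computed with $g_0$, we get
\begin{equation}\label{scale}
X=kX_0,\qquad h=\sqrt k\,h_0,\qquad a=\sqrt k\,a_0 .
\end{equation}

\subsection{Calabi products}
The following construction and its characterization are known (see \cite{CLU},
\cite{LW}). We include a proof of the form we need.

\begin{definition}
Let $n_1,n_2\geq1$ with $n_1+n_2=n+1$, and let $\lambda>0$. Let
$\psi_j:M_j^{n_j-1}\to(\Sp^{2n_j-1},g_0)$, $j=1,2$, be minimal Legendre
immersions, where $M_j$ is a point if $n_j=1$. Their \textit{Calabi product
of type} $(n_1,n_2,\lambda)$ is
\begin{equation}\label{calabi}
x:\mathbb R\times M_1\times M_2\to\Sp^{2n+1},\qquad
x=\frac1{\sqrt{1+\lambda^2}}
\Big(e^{\ii\lambda s}\psi_1,\ \lambda e^{-\ii s/\lambda}\psi_2\Big).
\end{equation}
\end{definition}

For arbitrary Legendre immersions $\psi_j$, the map \eqref{calabi} is Legendre.
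It pulls $g_0$ back to a product metric for which $|\partial_s|=1$.
Differentiation shows that $C_{\partial_s}$ equals $\lambda-\lambda^{-1}$ on
$\partial_s$, $\lambda$ on $TM_1$ and $-\lambda^{-1}$ on $TM_2$. For
$Y\in TM_j$, the number $\trace C_Y$ equals the corresponding trace for
$\psi_j$. Hence both $\psi_j$ are minimal exactly when $X_0$ is a multiple of
$\partial_s$, and then
\begin{equation}\label{calabiX}
X_0=(n_1\lambda-n_2\lambda^{-1})\partial_s,\qquad
C_{\partial_s}\partial_s=(\lambda-\lambda^{-1})\partial_s .
\end{equation}

\begin{lemma}\label{split}
Let $x:M^n\to(\Sp^{2n+1},g_0)$ be a Legendre immersion such that $X$ is
parallel and nonzero, and $Te=ae$ with $a$ constant. Then $x$ is locally a
Calabi product.
\end{lemma}

\begin{proof}
Choose $\lambda>0$ with $a=\lambda-\lambda^{-1}$. Since $R(Y,e)e=0$, equation
\eqref{gauss} gives $T^2=aT+I$ on $e^\perp$. So $e^\perp=D_1\oplus D_2$, where
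$T=\lambda$ on $D_1$ and $T=-\lambda^{-1}$ on $D_2$.

As $e$ is parallel, $\nabla T=(\nabla C)(e,\cdot,\cdot)$ is totally symmetric.
It vanishes when one argument is $e$. Because the eigenvalues are constant, it
also vanishes when two arguments lie in the same $D_j$. Thus $\nabla T=0$, and
locally $M=I\times M_1\times M_2$ with $e=\partial_s$ and $TM_j=D_j$. Put
$n_j=\dim M_j+1$.

In $\mathbb C^{n+1}$ we have $x_{ss}=\ii ax_s-x$. Therefore
$x=e^{\ii\lambda s}u_1+e^{-\ii s/\lambda}u_2$, where $u_1,u_2$ do not depend on
$s$. At $s=0$,
$$
u_1=\frac{x-\ii\lambda x_s}{1+\lambda^2},\qquad
u_2=\frac{\lambda(\lambda x+\ii x_s)}{1+\lambda^2}.
$$
For $Y$ tangent to $M_1\times M_2$ we have $\partial_s(dx(Y))=\ii\,dx(TY)$.
Hence $u_j$ depends only on the point of $M_j$.

The vectors $x,dx(e_1),\dots,dx(e_n)$ form a unitary basis. It follows that
$|u_1|^2=(1+\lambda^2)^{-1}$, that $|u_2|=\lambda|u_1|$, and that $u_1$ and
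$u_2$ are Hermitian orthogonal. So the complex spans of the images of $u_1$
and $u_2$ are orthogonal. The $j$-th span contains $u_j$ and $dx(D_j)$, and
thus has dimension at least $n_j$. Both dimensions are therefore exactly
$n_j$, and $\psi_j=u_j/|u_j|$ is a Legendre immersion into $\Sp^{2n_j-1}$. It
is minimal because $X$ is a multiple of $\partial_s$.
\end{proof}

\section{Biharmonic Legendre submanifolds in Sasakian space forms}

We first write the biharmonic equation in terms of $C$ (compare \cite{Sa1},
\cite{Sa2}). What matters for us is that one of its three components contains
no derivative of $C$. Put
$$
\kappa=2(n+1)k-4=\tfrac12(n+1)b+2(n-1).
$$

\begin{proposition}\label{system}
A Legendre submanifold $M^n$ of $N^{2n+1}(c)$ is biharmonic if and only if
\begin{align}
&\trace S=0,\label{B1}\\
&2\textstyle\sum_iC_{e_i}Se_i+SX=0,\label{B2}\\
&2QX-C_XX=\kappa X.\label{B3}
\end{align}
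\end{proposition}

\begin{proof}
The tension field is $\varphi X$. By \eqref{GW},
$\bar\nabla_Y\varphi X=g(X,Y)\xi+\varphi SY-C_XY$. Differentiating again and
taking the trace gives
$$
\trace\bar\nabla^2(\varphi X)=2(\trace S)\xi+\varphi(\Div S-QX-X)
-\sum_iC_{e_i}Se_i-\Div C_X .
$$
The Codazzi equation gives $\Div C_X=SX+\sum_iC_{e_i}Se_i$. The Ricci identity
gives $\Div S=\grad(\trace S)+\Ric X$. By \eqref{curv},
$$
-\sum_iR^N(e_i,\varphi X)e_i=\big((n+3)k-3\big)\varphi X .
$$
So the components of $\tau_2$ along $\xi$ and along $TM$ vanish exactly when
\eqref{B1} and \eqref{B2} hold. Given \eqref{B1}, the component along
$\varphi TM$ is $\varphi\big(\Ric X-QX+((n+3)k-4)X\big)$. By \eqref{ric}, it
vanishes exactly when \eqref{B3} holds.
\end{proof}

In view of \eqref{ric}, equation \eqref{B3} is equivalent to
\begin{equation}\label{ricX}
2\Ric X=C_XX-bX .
\end{equation}
On a biharmonic submanifold, $\varphi H$ is thus principal if and only if it
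is an eigenvector of the Ricci operator. Where $h>0$, the inner product of
\eqref{B3} with $X$ and the Bochner formula for the harmonic field $X$ give
\begin{align}
2|T|^2-ah&=\kappa,\label{normT}\\
\Div\grad h^2&=2|S|^2+h^2(ah-b).\label{bochner}
\end{align}

The next lemma is the main step of the classification. Reducing to an ordinary
differential system along a distinguished direction is familiar from the
theory of biharmonic hypersurfaces (see \cite{FHY1}, \cite{FHY2}). The use of
successive traces of a Riccati equation comes from the theory of isoparametric
hypersurfaces.

\begin{lemma}\label{parallel}
Let $M$ be a proper-biharmonic Legendre submanifold such that $|H|$ is
constant and $\varphi H$ is principal. Then $X$ is parallel.
\end{lemma}

\begin{proof}
Let $W=\nabla e=S/h$. It is symmetric and trace-free, and $We=0$ because $h$
is constant. The inner product of \eqref{B2} with $e$ gives $\trace(TW)=0$.

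Differentiate $C_ee=ae$ in the direction $Y$. By the Codazzi equation and
$\nabla_ee=0$, we have $(\nabla_YC)_ee=(\nabla_eT)Y$. Hence
$$
(\nabla_eT)Y=Y(a)e+(aI-2T)WY .
$$
Taking the trace gives $e(a)=0$. Since $\nabla_eT$ is symmetric and $TW$
preserves $e^\perp$, we also get $[T,W]=0$.

Fix an integral curve of $e$, which is a geodesic. Restrict $T$ and $W$ to
$e^\perp$ and write them in a parallel frame along the curve. By
\eqref{gauss}, $R(\cdot,e)e=kI+aT-T^2$ on $e^\perp$. Thus
$$
T'=(aI-2T)W,\qquad W'=-W^2-kI-aT+T^2 .
$$
Put $Z=W+\ii(T-\frac a2I)$ and $\omega=k+\frac{a^2}4$. Then $\omega$ is
constant along the curve, and the two equations combine into
$$
Z'=-(Z^2+\omega I).
$$
The function $\trace Z=\ii(h-\frac{n+1}2a)$ is constant along the curve. So
the functions $t_j=\trace\big(Z^j(Z^2+\omega I)\big)$ satisfy
$$
t_0=0,\qquad t_0'=-2t_1,\qquad t_j'=-(j+2)t_{j+1}-j\omega t_{j-1}\quad(j\geq1).
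$$
By induction, all $t_j$ vanish. A Vandermonde determinant now shows that
every eigenvalue $\zeta$ of $Z$ satisfies $\zeta^2=-\omega$.

As $T$ and $W$ commute, $\zeta=w+\ii(d-\frac a2)$, where $w$ and $d$ are their
eigenvalues on a common eigenvector. Suppose that some $w$ is nonzero. Then
$\omega<0$, so every $\zeta$ is real and $T=\frac a2I$ on $e^\perp$. It follows
that $h=\frac{n+1}2a$, so $ah>0$. Also $k<0$, so $b<0$. The right-hand side of
\eqref{bochner} is then positive, which contradicts the constancy of $h$.
Hence $W=0$.
\end{proof}

This leads to the classification, with explicit equations.

\begin{theorem}\label{class}
For a Legendre submanifold $M^n$ of $N^{2n+1}(c)$, the following are
equivalent.

\noindent a) $M$ is proper-biharmonic, $|H|$ is constant and $\varphi H$ is
principal.

\noindent b) $M$ is proper-biharmonic and $\varphi H$ is a parallel vector
field on $M$.

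\noindent c) $c>-3$ and, in the model $\Sp^{2n+1}(c)$, $M$ is locally a Calabi
product \eqref{calabi} with
\begin{equation}\label{radius}
n_1\lambda^2+n_2\lambda^{-2}=n+1+\frac{4(c-1)}{c+3},\qquad
n_1\lambda^2\neq n_2 .
\end{equation}
In this case $|H|=\frac{\sqrt{c+3}}{2n}\,|n_1\lambda-n_2\lambda^{-1}|$.
\end{theorem}

\begin{proof}
Lemma \ref{parallel} shows that a) implies b).

Assume b). Then $\Ric X=0$, so \eqref{ricX} gives $Te=ae$ and $ah=b$. In
particular, a) holds. By \eqref{normT} we have $\kappa+b>0$. Hence
$b>-4(n-1)/(n+3)>-4$, that is, $c>-3$. By \eqref{scale}, Lemma \ref{split}
applies, and $M$ is locally a Calabi product.

It remains to decide when a Calabi product is proper-biharmonic. Its field $X$
is parallel, so \eqref{B1} and \eqref{B2} hold and $\Ric X=0$. By
\eqref{ricX}, it is biharmonic if and only if $C_XX=bX$. By \eqref{scale} and
\eqref{calabiX}, for $X\neq0$ this says
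$$
k(\lambda-\lambda^{-1})(n_1\lambda-n_2\lambda^{-1})=b ,
$$
which is the equation in \eqref{radius}. The condition $X\neq0$ is
$n_1\lambda^2\neq n_2$. So b) and c) are equivalent, and the value of $|H|$
follows from \eqref{scale} and \eqref{calabiX}.
\end{proof}

\begin{remark}
For $c\neq1$, the second condition in \eqref{radius} follows from the first.
For $c=1$, \eqref{radius} means $\lambda=1$ and $n_1\neq n_2$. The examples in
the round sphere are thus $\frac1{\sqrt2}(e^{\ii s}\psi_1,e^{-\ii s}\psi_2)$,
with $|H|=|n_1-n_2|/n$.
\end{remark}

In the following three situations neither hypothesis in a) has to be assumed.

\begin{corollary}
A proper-biharmonic Legendre submanifold $M^n$ of $N^{2n+1}(c)$ is as in
Theorem \ref{class} in each of the following cases.

\noindent 1) $M$ is $\mathcal C$-parallel, that is, $\nabla C=0$.

\noindent 2) $M$ is compact and $\Ric(\varphi H,\varphi H)\geq0$.

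\noindent 3) $M$ has constant sectional curvature $K$. In this case $K=0$.
\end{corollary}

\begin{proof}
In the first case $X$ is clearly parallel. In the second it is parallel by the
integrated Bochner formula.

In the third case, \eqref{ricX} shows that $Te=ae$ wherever $h>0$, and that
$ah$ equals the constant $\mu=b+2(n-1)K$. By \eqref{gauss}, each eigenvalue
$d$ of $T$ on $e^\perp$ satisfies $d^2-ad=k-K$. Summing these eigenvalues, we
find
$$
2h-(n+1)a=j\sqrt{a^2+4(k-K)}
$$
for an integer $j$ with $|j|\leq n-1$. Therefore
$$
\big(2h^2-(n+1)\mu\big)^2=j^2\big(\mu^2+4(k-K)h^2\big).
$$
So $h$ takes finitely many values and is constant, and Theorem \ref{class}
applies. Since $X$ is parallel and nonzero, $K=0$.
\end{proof}

\section{The range of $c$ and of the mean curvature}

In this section no condition is imposed on the second fundamental form. Since
$\trace T=h$, the Cauchy--Schwarz inequality gives
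$|T|^2\geq a^2+(h-a)^2/(n-1)$. Equality holds exactly when $Te=ae$ and $T$ is
a multiple of the identity on $e^\perp$. Combining this with \eqref{normT}, we
obtain, wherever $h>0$,
\begin{equation}\label{CS}
h^2-\frac{n+3}2\,ah+na^2\leq\frac{n-1}2\,\kappa .
\end{equation}
The quadratic form on the left has discriminant $\frac14(n-1)(n-9)$. It is
therefore nonnegative for $n\leq9$, which yields a purely local result.

\begin{proposition}
If $n\leq9$ and $c<\frac8{n+1}-3$, then every biharmonic Legendre submanifold
of $N^{2n+1}(c)$ is minimal. This applies in particular when $c\leq-3$.
\end{proposition}

To obtain the optimal bound, put
$$
\beta=\tfrac12(n-1)^2+\tfrac18(n^2+2n+5)b,\qquad P(y)=y^2-2\beta y+nb^2 .
$$
We shall use the identity
\begin{equation}\label{ident}
n^2+2n+5\pm8\sqrt n=(\sqrt n\pm1)^2\big(4+(\sqrt n\mp1)^2\big).
\end{equation}
With the upper signs, it shows that for $b\leq0$ the inequality
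$\beta\geq\sqrt n\,|b|$ is equivalent to $c\geq c_n$, where $c_n$ is given by
\eqref{cn}. With the lower signs, it shows that $\beta>\sqrt n\,b$ for $b>0$.
Hence $P$ has a positive root if and only if $c\geq c_n$. Its larger root is
then
$$
y_+=\beta+\sqrt{\beta^2-nb^2}.
$$

\begin{theorem}\label{range}
Let $M^n$ be a proper-biharmonic Legendre submanifold of $N^{2n+1}(c)$ on which
$|H|$ attains its maximum. For instance, $M$ may be compact or have constant
mean curvature. Then:

\noindent 1) $c\geq c_n$ and $n^2|H|^2\leq y_+$.

\noindent 2) If $n^2|H|^2=y_+$ at one point, then $M$ is locally a Calabi
product with $n_1=1$ or $n_2=1$. This is always the case when $c=c_n$.

\noindent Both bounds are optimal. For every $c\geq c_n$, the space
$\Sp^{2n+1}(c)$ contains complete proper-biharmonic Legendre submanifolds with
$n^2|H|^2=y_+$. For a dense set of $c\in[c_n,\infty)$ it contains compact ones.
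\end{theorem}

\begin{proof}
Write $y=h^2$ and $\mu=ah$. Since $2\beta=\frac{n-1}2\kappa+\frac{n+3}2b$,
inequality \eqref{CS} can be rewritten as
\begin{equation}\label{CS2}
(b-\mu)\Big(\frac{n+3}2-\frac{n(b+\mu)}y\Big)\leq-\frac{P(y)}y .
\end{equation}
At points where $\mu\leq b$, this implies
\begin{equation}\label{key}
\varepsilon(y)(b-\mu)\leq-\frac{P(y)}y,\qquad\text{where}\quad
\varepsilon(y)=\frac{n+3}2-\frac{2nb}y .
\end{equation}
By \eqref{bochner}, we have $\mu\leq b$ at a maximum point of $y$.

If $b\leq0$, then $\varepsilon>0$, so $P(\max y)\leq0$. Therefore $c\geq c_n$
and $\max y\leq y_+$. If $c=c_n$, then $y_+$ is a double root, and so
$\max y=y_+$.

If $b>0$, then $c>1>c_n$. Moreover
$$
y_+\geq\beta>\frac{n^2+2n+5}8\,b\geq\frac{4n}{n+3}\,b ,
$$
because $(n^2+2n+5)(n+3)-32n=(n-1)(n^2+6n-15)>0$. Thus $\varepsilon(y)>0$ for
$y\geq y_+$, and \eqref{key} excludes $\max y>y_+$. This proves 1).

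Suppose now that $y=y_+$ at some point. In both cases $\varepsilon(y_+)>0$.
Near that point, \eqref{key} gives $b-\mu\leq L(y_+-y)$ for a constant $L>0$;
where $\mu>b$ this inequality is trivial. By \eqref{bochner}, the function
$v=y_+-y\geq0$ satisfies $\Div\grad v\leq Ly_+v$ there. By the strong maximum
principle, the zero set of $v$ is open. Hence $y\equiv y_+$ and $\mu\geq b$.
Then \eqref{bochner} forces $S=0$ and $\mu=b$. Equality now holds in
\eqref{CS2}, hence in \eqref{CS}, so $T$ is a multiple of the identity on
$e^\perp$. Theorem \ref{class} gives 2).

To prove optimality, take $n_1=1$, $n_2=n$ and $u=\lambda^2$. The equation in
\eqref{radius} becomes
$$
u+\frac nu=n+1+\frac bk .
$$
It has a positive solution exactly when $b/k\geq-(\sqrt n-1)^2$, that is, when
$c\geq c_n$. Its solutions $u$ and $n/u$ give the values
$$
h^2=\frac{k(u-n)^2}u\qquad\text{and}\qquad h^2=\frac{kn(u-1)^2}u .
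$$
Each nonzero value among these is a root of $P$, since equality holds in
\eqref{CS2} with $\mu=b$. Their product is $nb^2$. If $b\neq0$, they are
therefore the two roots of $P$. If $b=0$, the solution $u=1$ gives
$h^2=(n-1)^2=y_+$. So $y_+$ is attained in every case.

If $\psi_2$ is the totally geodesic $\Sp^{n-1}$, the product is complete. It is
periodic in $s$, and so descends to a compact manifold, when $u$ is rational.
This happens for a dense set of values of $c$.
\end{proof}

\begin{remark}
For $n=2$ we get $c_2=(32\sqrt2-11)/41$, the constant found in \cite{Sa1}. The
sequence $c_n$ decreases to $-3$, which is the threshold found in \cite{FO1}
for Legendre curves in ambient spaces of dimension at least $5$. For $c=1$,
Theorem \ref{range} gives $|H|\leq(n-1)/n$.
\end{remark}

\section{Proper-biharmonic Legendre submanifolds of $\Sp^7$}

In dimension three, the hypothesis on $\varphi H$ in Theorem \ref{class} is a
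consequence of the others.

\begin{lemma}\label{principal}
If a proper-biharmonic Legendre submanifold $M^3$ of $N^7(c)$ has constant mean
curvature, then $\varphi H$ is principal.
\end{lemma}

\begin{proof}
Suppose that the open set $U$ where $Te\neq ae$ is nonempty. The operator
$W=\nabla e$ cannot vanish identically on $U$. Otherwise $\Ric X=0$ there, and
\eqref{ricX} would give $Te=ae$. So we may shrink $U$ and assume that
$W\neq0$ on it.

Since $W$ is symmetric and trace-free with $We=0$, there is a local
orthonormal frame with $e_1=e$, $We_2=we_3$ and $We_3=we_2$, where $w\neq0$.
With $\theta_i=g(\nabla_{e_i}e_2,e_3)$, we have
$$
\begin{array}{lll}
\nabla_{e_1}e_1=0,&\nabla_{e_1}e_2=\theta_1e_3,&
\nabla_{e_1}e_3=-\theta_1e_2,\\[2pt]
\nabla_{e_2}e_1=we_3,&\nabla_{e_2}e_2=\theta_2e_3,&
\nabla_{e_2}e_3=-we_1-\theta_2e_2,\\[2pt]
\nabla_{e_3}e_1=we_2,&\nabla_{e_3}e_2=-we_1+\theta_3e_3,&
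\nabla_{e_3}e_3=-\theta_3e_2 .
\end{array}
$$
Write $C_{ijl}=C(e_i,e_j,e_l)$ and $C_{ijl,m}=(\nabla_{e_m}C)(e_i,e_j,e_l)$.
For $j=2,3$, put $v_j=C_{11j}$ and $d_j=C_{1jj}$. On $U$ we have
$(v_2,v_3)\neq(0,0)$.

Equation \eqref{B2} reads $C_{e_2}e_3=0$. Together with $X=he_1$, this gives
$$
C_{123}=C_{223}=C_{233}=0,\qquad C_{jjj}=-v_j,\qquad a+d_2+d_3=h .
$$
Consequently $g(Qe_1,e_j)=\sum_{p,q}C_{1pq}C_{jpq}=(a+d_j)v_j$ for $j=2,3$.
The components of \eqref{B3} along $e_2$ and $e_3$ become
\begin{equation}\label{vd}
(a+d_2-d_3)v_2=0,\qquad(a+d_3-d_2)v_3=0 .
\end{equation}

\noindent\textbf{Case I: $v_2v_3\neq0$ on a nonempty open set.} On this set,
\eqref{vd} gives $a=0$ and $d_2=d_3=h/2$. By \eqref{normT}, $v_2^2+v_3^2$ is
then constant. The Codazzi equations $C_{112,1}=C_{111,2}$ and
$C_{113,1}=C_{111,3}$ are
$$
e_1(v_2)-\theta_1v_3=-3wv_3,\qquad e_1(v_3)+\theta_1v_2=-3wv_2 .
$$
Hence $0=v_2e_1(v_2)+v_3e_1(v_3)=-6wv_2v_3$, a contradiction.

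\noindent\textbf{Case II: $v_2v_3\equiv0$.} After exchanging $e_2$ and $e_3$ if
necessary, we have $v_2\neq0$ and $v_3\equiv0$ on an open set. There
$C_{333}=0$, and \eqref{vd} gives $d_3=a+d_2$, so $d_3=h/2$. We compute
$$
C_{233,3}=wd_3,\qquad C_{333,2}=3wd_3 .
$$
The Codazzi equation gives $wh=0$, again a contradiction.
\end{proof}

It remains to solve \eqref{radius} for $n=3$. Its right-hand side is
$8(c+1)/(c+3)$. Exchanging the two factors replaces $\lambda$ by
$\lambda^{-1}$, so it is enough to take $(n_1,n_2)=(1,3)$ or $(2,2)$. In the
second case the factors are Legendre great circles. Lemma \ref{principal} and
Theorem \ref{class} now give the following result.

\begin{theorem}\label{seven}
A Legendre submanifold $M^3$ of $N^7(c)$ is proper-biharmonic with constant
mean curvature if and only if $c\geq(8\sqrt3-7)/13$ and, in the model
$\Sp^7(c)$, $M$ is locally given by one of the following immersions.

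\noindent a) The immersion
$$
x(s,p)=\frac1{\sqrt{1+\lambda^2}}
\Big(e^{\ii\lambda s},\ \lambda e^{-\ii s/\lambda}\psi(p)\Big),\qquad
\lambda^2=\frac{4(c+1)\pm\sqrt{13c^2+14c-11}}{c+3},
$$
where $\psi$ is any minimal Legendre surface in $(\Sp^5,g_0)$. For $c=1$, only
the minus sign is allowed.

\noindent b) For $c>1$, the flat immersion
$$
x(s,u,v)=\frac1{\sqrt{1+\lambda^2}}
\Big(e^{\ii\lambda s}\cos u,\ e^{\ii\lambda s}\sin u,\
\lambda e^{-\ii s/\lambda}\cos v,\ \lambda e^{-\ii s/\lambda}\sin v\Big),
$$
where
$$
\lambda^2=\frac{2(c+1)+\sqrt{(c-1)(3c+5)}}{c+3}.
$$
\end{theorem}

\begin{corollary}
The proper-biharmonic Legendre submanifolds of constant mean curvature in
$(\Sp^7,g_0)$ are locally the immersions
$\frac1{\sqrt2}(e^{\ii s},e^{-\ii s}\psi)$, where $\psi$ is a minimal Legendre
surface in $\Sp^5$. All of them have $|H|=2/3$.
\end{corollary}

\begin{remark}
The submanifolds in a) are $\mathcal C$-parallel only when $\psi$ is, so this
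list is much larger than those of \cite{FO2} and \cite{Sa3}. By \cite{HK},
$\psi$ can be a compact surface $\Sigma$ of any odd genus. This gives
proper-biharmonic Legendre immersions of $\Sp^1\times\Sigma$ into
$(\Sp^7,g_0)$. Applying \cite[Theorem 4.1]{FO1} to them, one obtains
proper-biharmonic anti-invariant immersions of
$\Sp^1\times\Sp^1\times\Sigma$.
\end{remark}

\end{document}
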